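\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Schreier's Formula for Non-Microstates Free Entropy Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

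\begin{abstract}
We show that non-microstates free entropy dimension satisfies Schreier's index formula exactly for equivariant generating sets of $N\subset N\rtimes G$, where $G$ is any finite group, and of any subfactor of finite depth. In particular, an approximate inequality of Shlyakhtenko for finite abelian groups is an equality with no error term. For subfactors of arbitrary finite index we prove the formula for algebraically compatible generating sets, under a regularity assumption on one of them.
\end{abstract}

\maketitle

\section{Introduction.}

By Schreier's formula, a subgroup of index $\lambda$ in the free group $\mathbb{F}_n$ has rank $1+\lambda(n-1)$. For an inclusion $N\subset M$ of II$_1$ factors, the Jones index \cite{Jones} takes the place of $\lambda$ and Voiculescu's free entropy dimension \cite{V3,V5} takes the place of the rank. One is thus led to ask whether suitably related generating sets $S_0$ of $N$ and $S_1$ of $M$ satisfy
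\begin{equation}\label{eq:schreier}
\delta(S_1)-1=[M:N]^{-1}\,(\delta(S_0)-1).
\end{equation}
The corresponding formula for $L^2$-Betti numbers holds for groups \cite{Luck} and for tracial algebras \cite{Thom}.

For free entropy dimension the earlier results are inequalities. Jung \cite{Jung} found generating sets whose microstates dimensions satisfy $\delta_0(S_0)\geq\delta_0(S_1)\geq([M:N]^{-2}-\epsilon)(\delta_0(S_0)-1)+1-\epsilon$. Shlyakhtenko \cite[Theorem 3]{Shl} considered the non-microstates dimension for $M=N\rtimes G$ with $G$ finite abelian. He took a generating set $Y$ of $N$ made of generators of $N^G$ and unitary eigenvectors for $G$, and showed that for each $\epsilon>0$ there is $s>0$ with
\begin{equation}\label{eq:old}
\delta^\star(sY\cup(u_g)_{g\in G})-1\leq|G|^{-1}(\delta^\star(Y)-1)+\epsilon .
\end{equation}
Garcia Guinto \cite{GG} then proved the exact formula for two related invariants: the free Stein dimension \cite{CN1}, when $G$ is finite, and the quantity $\Delta$ of \cite{CS}, when $G$ is finite abelian. These bound $\delta^\star$ from below and from above, so they determine it only when they coincide.

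In this paper we prove the exact formula for the non-microstates dimensions $\delta^\star$ and $\delta^*$ themselves. Let $\delta$ be either one. If $G$ is any finite group acting on $N$, and the generators $X=(X_1,\dots,X_n)$ of $N$ are permuted by $G$, or more generally transformed by orthogonal matrices, then
\[
\delta(X\cup(u_g)_{g\in G})-1=|G|^{-1}(\delta(X)-1).
\]
Thus \eqref{eq:old} holds with equality and with $\epsilon=0$, for every $s>0$. Our main result, Theorem \ref{thm:main}, does not involve a group. It gives \eqref{eq:schreier} for generators which are equivariant with respect to a finite-dimensional commuting square. Every finitely generated subfactor of finite depth has such generators, and they can be chosen so that their span contains any given finite subset of $N$ (Corollary \ref{cor:depth}). No regularity or embeddability assumption is made.

For a subfactor of arbitrary finite index, Theorem \ref{thm:general} gives \eqref{eq:schreier} for all algebraically compatible generating sets, provided that one of them satisfies a regularity condition. The condition holds, for instance, if that set has finite non-microstates free entropy or has $\delta^\star=1$. We do not prove the strongest expectation formulated in \cite{Shl}, that every generating set of either factor has a partner satisfying \eqref{eq:schreier}, and we do not prove \eqref{eq:schreier} for $\delta_0$.

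As in \cite{Shl}, we project the semicircular perturbation of $X$ onto its equivariant part. The obstacle met there is that the unitaries $u_g$ are perturbed as well. One can correct them by a conjugation, but this changes $X$ by a second order term, whose effect on a conditional expectation is hard to control. We get around this by replacing each semicircular variable $L+L^*$ with the creation operator $L$. This does not change the relevant $L^2$ space, and it makes the dependence on the perturbation holomorphic. The second order term is then removed by a Cauchy estimate.

\section{The index formula for equivariant generators.}

All von Neumann algebras carry a faithful normal tracial state $\tau$, and subalgebras are unital. Tuples of generators are finite and self-adjoint; an element which is not self-adjoint stands for the pair of its real and imaginary parts. We write $E_B$ for the conditional expectation onto $B$, $e_B$ for the corresponding projection on $L^2$, and $\alg(\cdot)$ for the unital algebra generated by a set, without adjoints. A product of subspaces means the linear span of products. If $(b_\alpha)$ is an orthonormal basis of a finite-dimensional algebra $(B,\tau)$, then for $b\in B$
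\begin{equation}\label{eq:casimir}
\sum_\alpha bb_\alpha\otimes b_\alpha^*=\sum_\alpha b_\alpha\otimes b_\alpha^*b,\qquad
\sum_\alpha b_\alpha b\otimes b_\alpha^*=\sum_\alpha b_\alpha\otimes bb_\alpha^* .
\end{equation}

\subsection{Equivariant generators for commuting squares.}\label{sec:squares}

Let $N\subset M$, and let $A\subset B$ be finite-dimensional $*$-subalgebras of $M$ such that
\[
E_N(B)=A,\qquad M=BN .
\]
Then $E_NE_B=E_BE_N=E_A$. Fix orthonormal bases $(a_i)$ of $A$ and $(b_\alpha)$ of $B$. The element $z=\sum a_ia_i^*=\sum a_i^*a_i$ is positive, invertible and central in $A$. Put $m_\alpha=b_\alpha z^{-1/2}$. For $b\in B$,
\[
\sum_\alpha m_\alpha E_A(m_\alpha^*b)=\sum_{\alpha,i}\tau(b_\alpha^*ba_i^*)\,b_\alpha z^{-1}a_i=\sum_i ba_i^*z^{-1}a_i=b.
\]
Hence $y=\sum m_\alpha E_N(m_\alpha^*y)$ for all $y\in M$, so $(m_\alpha)$ is a Pimsner--Popa basis. We say that $A\subset B$ is a \emph{square of index $\lambda$} for $N\subset M$ if in addition
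\begin{equation}\label{eq:markov}
\sum_\alpha b_\alpha z^{-1}b_\alpha^*=\lambda 1 .
\end{equation}
For II$_1$ factors this is automatic, with $\lambda=[M:N]$ \cite{PP}. We call a tuple $X=(X_1,\dots,X_n)$ in $N$ \emph{equivariant} if the operator
\[
z\sum_j X_je_BX_j
\]
on $L^2(M)$ commutes with left multiplication by $B$.

For example, let $M=N\rtimes_\sigma G$, where $\sigma$ is a trace-preserving action of a finite group. Then $\mathbb{C}\subset\operatorname{span}\{u_g\}$ is a square of index $|G|$. Since $u_gX_je_BX_ju_g^*=\sigma_g(X_j)e_B\sigma_g(X_j)$, the tuple $X$ is equivariant whenever
\begin{equation}\label{eq:orth}
\sigma_g(X_j)=\sum_i O_{ij}(g)X_i\quad\text{with real orthogonal matrices }O(g).
\end{equation}

\begin{lem}\label{lem:depth}
A finite index inclusion $N\subset M$ of II$_1$ factors of finite depth has a square of index $[M:N]$ for which every finite subset of $N$ lies in the span of an equivariant tuple.
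\end{lem}

\begin{proof}
Choose a tunnel $M\supset N\supset N_1\supset\cdots$, and let $e\in N_1'\cap M$ be the Jones projection for $N_1\subset N$, so that $eM=eN$. Put $A=N_k'\cap N$ and $B=N_k'\cap M$. Then $E_N(B)=A$. By finite depth we may choose $k$ so that $1\in BeB$ \cite[\S4.6]{GHJ}. Hence $M=BeM=BeN=BN$.

The maps $x\mapsto E_N(bxb')$, $b,b'\in B$, are bounded $N_k$-bimodule maps of $L^2(N)$. As $[N:N_k]<\infty$, they generate a finite-dimensional algebra. So a given finite subset of $N$ lies in a finite-dimensional subspace $V=V^*\subset N$ invariant under all of them. In particular $AVA=V$. Also $BV\subset VB$, since $by=\sum E_N(bym_\alpha)m_\alpha^*$.

Let $(y_j)$ be a self-adjoint orthonormal basis of $V$ and let $p_V$ be the projection onto $V$. For $x\in N$,
\[
\sum_j y_jz^{-1}E_A(y_jx)=\sum_{i,j}\tau(y_jxa_i^*)\,y_jz^{-1}a_i=\sum_i p_V(xa_i^*)z^{-1}a_i=p_V(x).
\]
Thus the self-adjoint operator $p=\sum y_jz^{-1}e_By_j$ sends $xb$ to $p_V(x)b$ for $x\in N$, $b\in B$. It is therefore the projection onto $VB$, and so it commutes with $B$. The elements $X_j=z^{-1/2}y_jz^{-1/2}$ span $V$, and $z\sum X_je_BX_j=z^{1/2}pz^{-1/2}=p$.
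\end{proof}

\subsection{Free entropy dimension and creation operators.}\label{sec:fock}

Let $X$ be an $n$-tuple in $M$, let $B\subset M$ be a finite-dimensional $*$-subalgebra, and let $S$ be a standard semicircular $n$-tuple free from $M$. For $r>0$ put
\[
d_{X|B}(r)=\sum_j\|S_j-E_{W^*(B,X+rS)}(S_j)\|_2^2,\qquad d_X=d_{X|\mathbb{C}} .
\]
By \cite{V5}, $d_X(r)=n-r^2\Phi^*(X+rS)$, and consequently $\chi^*(X+rS)=-\int_r^1(n-d_X(s))\,ds/s+O(1)$. The non-microstates free entropy dimensions are therefore
\[
\delta^\star(X)=\limsup_{r\to0}d_X(r),\qquad
\underline{\delta}^\star(X)=\liminf_{r\to0}d_X(r),\qquad
\delta^*(X)=\limsup_{r\to0}\frac1{|\log r|}\int_r^1d_X(s)\frac{ds}{s}.
\]
The first and third are as in \cite{CS}; the second is the convention for $\delta^\star$ used in \cite{Shl}. From now on $\delta$ denotes any one of the three, and $\delta(X|B)$ is obtained from $d_{X|B}$ in the same way. Each of the three limiting procedures preserves order, ignores terms $o(1)$, commutes with increasing affine maps, and is unchanged when $r$ is replaced by $cr$ for a constant $c>0$. These are the only properties that we use.

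Let $M^e=M\bar\otimes M^{op}$, and make $L^2(M^e)$ an $M$-bimodule by $x\eta y=(x\otimes y)\eta$. Let $\cH=L^2(M^e)^n$, viewed as a space of rows, with standard basis $\xi_1,\dots,\xi_n$. Consider the Fock space $\cF=\bigoplus_{k\geq0}\cF_k$, where $\cF_0=L^2(M)$ and $\cF_k=\cH^{\otimes_Mk}$, with vacuum $\Omega=1\in\cF_0$. The creation operators $L_j$ of the vectors $\xi_j$ satisfy
\[
L_i^*xL_j=\delta_{ij}\tau(x),\qquad L_j^*x\Omega=0\qquad(x\in M).
\]
We may take $S_j=L_j+L_j^*$ and identify $\cF$ with $L^2(M*W^*(S))$, so that $S_j\Omega=\xi_j$ \cite{ShlA}. For a non-commutative polynomial $f$, the component of $f(X+rL)\Omega$ in $\cH$ is $r\,\partial f$, where $\partial f$ is the row of free difference quotients of $f$ evaluated at $X$.

The next observation is close to Voiculescu's result that conditional expectations intertwine free difference quotients under free additive perturbation \cite{Vco}.

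\begin{lem}\label{lem:fock}
$L^2(W^*(B,X+rS))$ is the closure of $\alg(B,X+rL)\Omega$.
\end{lem}

\begin{proof}
Put $Z=X+rL$, $V_0=B\Omega$ and $V_{k+1}=V_k+\sum_jBZ_jV_k$. The identity
\[
L_j^*xZ_i\eta=L_j^*xX_i\eta+r\delta_{ij}\tau(x)\eta
\]
shows by induction that $L_j^*MV_k\subset V_k$. Hence the recursion defining $V_k$ is unchanged if $Z_j$ is replaced by $Z_j+rL_j^*=X_j+rS_j$.
\end{proof}

We write $K_r=K_r(X)$ for the closure of $\alg(X+rL)\Omega$. Thus $d_X(r)=\sum_j\dist(\xi_j,K_r)^2$.

We will substitute other operators for $L$. Let $\cK$ be a Hilbert space which is a left $M$-module. For $\eta\in\cK$ and a tuple $R=(R_1,\dots,R_n)$ of bounded operators on $\cK$, denote by $|\eta|$ and $|R|$ the norms, possibly infinite, of the maps
\[
L^2(M)\to\cK,\quad x\mapsto x\eta;\qquad\quad
(L^2(M)\otimes\cK)^n\to\cK,\quad(x_j\otimes\eta_j)_j\mapsto\sum_jx_jR_j\eta_j .
\]
On $\cF$ we have $|\Omega|=|L|=1$. Clearly $|R|\leq\sum|R_j|$. For a single operator $R$, $x\in M$, and any bounded operator $V$,
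\begin{equation}\label{eq:ideal}
\|R\|\leq|R|,\qquad|xRV|\leq\|x\|\,|R|\,\|V\|,\qquad|R\eta|\leq|R|\,\|\eta\| .
\end{equation}
The following estimate is of the kind familiar for composition operators on non-commutative Hardy spaces \cite{Popescu}.

\begin{lem}\label{lem:subst}
If $|R|<1$ and $|\eta|<\infty$, the formula
\[
W_{R,\eta}(x_0L_{j_1}x_1\cdots L_{j_k}x_k\Omega)=x_0R_{j_1}x_1\cdots R_{j_k}x_k\eta
\]
defines a bounded operator $\cF\to\cK$. It satisfies $W_{R,\eta}f(X+rL)\Omega=f(X+rR)\eta$ for every polynomial $f$ with coefficients in $M$. If $|R|,|R'|\leq\kappa<1$, then
\[
\|W_{R,\eta}-W_{R',\eta'}\|\leq(1-\kappa)^{-2}|R-R'|\,|\eta|+(1-\kappa)^{-1}|\eta-\eta'| .
\]
\end{lem}

\begin{proof}
The map $(x_j\otimes\zeta_j)_j\mapsto\sum x_jL_j\zeta_j$ is a unitary from $(L^2(M)\otimes\cF_{k-1})^n$ onto $\cF_k$. By induction on $k$, substituting tuples $R^1,\dots,R^k$ for the successive occurrences of $L$, and $\eta$ for $\Omega$, gives an operator on $\cF_k$ of norm at most $|R^1|\cdots|R^k|\,|\eta|$. Summing over $k$ shows that $W_{R,\eta}$ is bounded. Changing one factor at a time bounds the difference on $\cF_k$ by $k\kappa^{k-1}|R-R'|\,|\eta|+\kappa^k|\eta-\eta'|$, and we sum again.
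\end{proof}

Call an operator $\tilde x$, depending on small $r$, a \emph{perturbation} of $x\in M$ if $|\tilde x-x|=O(r)$. By \eqref{eq:ideal} and the identities
\[
\tilde x\tilde y-xy=(\tilde x-x)\tilde y+x(\tilde y-y),\qquad
\tilde x^{-1}-x^{-1}=x^{-1}(x-\tilde x)\tilde x^{-1},
\]
perturbations are compatible with products, and with inverses when $x$ is invertible. Suppose $x=x^*$ has finite spectrum. Integrating the resolvent shows that the Riesz idempotents of $\tilde x$ are perturbations of the spectral projections of $x$. By Runge's theorem they are norm limits of polynomials in $\tilde x$. Finally, if $v=1+H$ is a perturbation of $1$, then
\begin{equation}\label{eq:conj}
\big|\,v^{-1}\tilde xv-\tilde x-[x,H]\,\big|=\big|\,[\tilde x-x,H]+(v^{-1}-1)[\tilde x,H]\,\big|=O(r^2).
\end{equation}
These remarks apply entrywise to matrices of operators as well.

Next we record what happens as $r\to0$; compare \cite{CS,MS}. Assume that $M=W^*(X)$. We identify a derivation $D:\alg(X)\to L^2(M^e)$ with the column $(D(X_j))_j$. These are exactly the columns satisfying $\partial f\cdot D=0$ whenever $f(X)=0$, and they form a closed right $M^e$-module $\Der$. A matrix $T\in M_n(M^e)$ acts on rows from the right and on columns from the left. We put $\Tr T=\sum\tau(T_{jj})$.

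\begin{lem}\label{lem:limit}
Let $\omega$ be an ultrafilter on $(0,\infty)$ converging to $0$. There is $T\in M_n(M^e)$, $0\leq T\leq1$, such that
\[
\langle\zeta T,\zeta\rangle=\lim_{r\to\omega}\dist(\zeta,K_r)^2\qquad(\zeta\in\cH).
\]
In particular $\Tr T=\lim_\omega d_X$. Moreover $\partial f\cdot T=0$ whenever $f(X)=0$, so $T$ maps all columns into $\Der$. Also $T\gamma=\gamma$ for the column $\gamma=(X_j\otimes1-1\otimes X_j)_j$, so $T$ fixes all inner derivations.
\end{lem}

We call such a $T$ a \emph{limit matrix} of $X$.

\begin{proof}
By Lemma \ref{lem:fock}, the projection onto $K_r^\perp$ commutes with left and right multiplication by $X_j+rS_j$. So it commutes with left and right multiplication by $X_j$ up to $O(r)$ in norm. The weak limit of its compressions to $\cH$ is thus an $M$-bimodule map, that is, right multiplication by a matrix $T$.

If $f(X)=0$, the vectors $r^{-1}f(X+rL)\Omega\in K_r$ converge to $\partial f$, so $\partial f\cdot T=0$. For arbitrary $f$ we have
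\[
\langle f(X+rL)\Omega,\gamma^*\rangle=r\,\tau(\partial f\cdot\gamma)=r\,\tau(f(X)\otimes1-1\otimes f(X))=0 .
\]
Hence the row $\gamma^*$ is orthogonal to $K_r$, and $\gamma^*T=\gamma^*$.
\end{proof}

\subsection{Adjoining a finite-dimensional algebra.}

Let $X$ be an $n$-tuple in $M$ and let $B\subset M$ be a finite-dimensional $*$-subalgebra with orthonormal basis $(b_\alpha)$. A row $\zeta\in(B\otimes B^{op})^n\subset\cH$ can be applied to any $n$-tuple $Z$ in a $B$-bimodule, by $(b\xi_jb')Z=bZ_jb'$. Let $\mu:(B\otimes B^{op})^n\to L^2(M)$ be the bimodule map $\mu(\zeta)=\zeta X$. Its kernel consists of the linear relations over $B$ satisfied by $X$.

Let $P=P_B\in M_n(B\otimes B^{op})$ be the matrix of the projection onto $(\ker\mu)^\perp$. Then $PX=X$, and $PZ=Z$ exactly when $Z$ satisfies all of these relations. We have $\mu^*(w)=\sum_{\alpha,k}b_\alpha\xi_kE_B(X_kb_\alpha^*w)$, and so
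\[
\Theta=\Theta_B:=\mu\mu^*=\sum_\alpha b_\alpha Qb_\alpha^*,\qquad\text{where }Q=\sum_kX_ke_BX_k .
\]
The range of $\Theta$ is $\sum_jBX_jB$. Let $w_j$ be the element of this range with $\Theta w_j=X_j$. Then $\xi_jP=\mu^*(w_j)$, that is,
\begin{equation}\label{eq:P}
(PZ)_j=\sum_{\alpha,k}b_\alpha Z_kE_B(X_kb_\alpha^*w_j).
\end{equation}

Right multiplication by $P$ is an $M$-bimodule projection of $\cH$. The sum of its tensor powers is a projection $\Pi$ on $\cF$ which commutes with $M$, fixes $\Omega$, and satisfies $\Pi L_j=(PL)_j\Pi$. Let $\hat K_r$ be the closure of $\alg(B,X+rPL)\Omega$.

\begin{lem}\label{lem:reduce}
$d_{X|B}(r)=\sum_j\dist(\xi_jP,\hat K_r)^2$.
\end{lem}

\begin{proof}
Let $K$ be the closure of $\alg(B,X+rL)\Omega$. Since $X+rPL=P(X+rL)$, we have $\hat K_r\subset K$ and $\xi_j-\xi_jP\in K$. On the other hand, $\Pi$ fixes $\xi_jP$ and maps $K$ into $\hat K_r$. So $\dist(\xi_j,K)=\dist(\xi_jP,K)=\dist(\xi_jP,\hat K_r)$, and we apply Lemma \ref{lem:fock}.
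\end{proof}

Let $h\in B$ be positive and invertible with $\sum b_\alpha hb_\alpha^*=1$. We say that $X$ is \emph{balanced over $B$ with weight $h$} if $h^{-1}Q$ commutes with $B$. In that case $h^{-1}Q=\Theta$. We assume this for the rest of the subsection.

For $H$ in a $B$-bimodule put
\[
\cE(H)=\sum_\alpha b_\alpha Hhb_\alpha^*=\sum_\alpha b_\alpha hHb_\alpha^* .
\]
By \eqref{eq:casimir} the two sums agree, and $\cE$ is an idempotent onto the elements commuting with $B$. The balance condition is used through the identity
\begin{equation}\label{eq:gauge}
P[H,X]=[\cE(H),X],
\end{equation}
which holds when $H$ is a bounded operator on $\cF$ or a vector in $L^2(M^e)$. Indeed, \eqref{eq:P} gives
\[
(P(HX))_j=\sum_\alpha b_\alpha H\,Q(b_\alpha^*w_j)=\sum_\alpha b_\alpha Hhb_\alpha^*\,\Theta(w_j)=\cE(H)X_j .
\]
The antiunitary $b\xi_jb'\mapsto b'^*\xi_jb^*$ preserves $\ker\mu$, so $P(Z^*)=(PZ)^*$. (On $L^2(M^e)$ we use here the involution $x\otimes y\mapsto y^*\otimes x^*$.) As $\cE(H^*)=\cE(H)^*$, we also get $P(XH)=X\cE(H)$, and \eqref{eq:gauge} follows.

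Let $U$ be any tuple with $\alg(U)=B$. We now work in the Fock space of the tuple $(X,U)$, with creation operators $(L,L')$, and extend $P$ by zero in the new coordinates. Let $\cC_r$ be the norm closure of $\alg(U+rL')$.

\begin{lem}\label{lem:lift}
For small $r$ there is a perturbation $v=1+H$ of $1$ such that $vBv^{-1}\subset\cC_r$ and $\cE(H)=0$.
\end{lem}

\begin{proof}
Each $b\in B$ is a polynomial in $U$, and so has a perturbation $\tilde b\in\cC_r$. Fix matrix units $(e_{ij})$ in each simple summand of $B$, and take the Riesz idempotents of a perturbation of a self-adjoint diagonal element with distinct diagonal entries. We obtain mutually annihilating idempotents $p_i\in\cC_r$, with sum $1$, which perturb the diagonal matrix units of all the summands. Within each summand set
\[
y_i=p_i\tilde e_{i1}p_1,\qquad y_i'=(1-p_1+p_1\tilde e_{1i}y_i)^{-1}p_1\tilde e_{1i}p_i .
\]
The inverse lies in $\cC_r$ by the Neumann series. We have $y_i'y_j=\delta_{ij}p_1$. Hence $p_i-y_iy_i'$ is an idempotent of norm $O(r)$, and so vanishes. Thus $\pi(e_{ij})=y_iy_j'$ defines a unital homomorphism $\pi:B\to\cC_r$, and $\pi(b)$ is a perturbation of $b$.

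Let $v_0=\sum\pi(e_{i1})e_{1i}$, summed over all $i$ and all summands. It is a perturbation of $1$, and $\pi(b)v_0=v_0b$. The operator $\cE(v_0)$ is a perturbation of $1$ commuting with $B$. Then $v=v_0\cE(v_0)^{-1}$ satisfies $vbv^{-1}=\pi(b)$ and $\cE(v)=1$.
\end{proof}

\begin{prop}\label{prop:chain}
If $X$ is balanced over $B$ with weight $h$ and $\alg(U)=B$, then
\[
\delta(X,U)=\delta(X|B)+1-\tau(h).
\]
\end{prop}

\begin{proof}
We may assume that $M=W^*(X,U)$. Write $K_r=K_r(X,U)$ and
\[
g(r)=\sum_{j=1}^n\dist(\xi_jP,K_r)^2 .
\]
We will show that
\begin{equation}\label{eq:split}
d_{X,U}(r)=1-\tau(h)+g(r)+o(1),
\end{equation}
and that for each fixed $c>1$
\begin{equation}\label{eq:sandwich}
d_{X|B}(r)\leq g(r)\leq c^2d_{X|B}(cr)+O(r).
\end{equation}
The proposition follows by passing to $\delta$ and then letting $c\to1$.

To prove \eqref{eq:split}, we split $\Der$ in the manner of \cite[Theorem 2.1]{CN2}. Let $\Der_B$ consist of the derivations vanishing on $B$, and let
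\[
I=\{[H,\,\cdot\,]:H\in L^2(M^e),\ \cE(H)=0\}.
\]
Every derivation of $B$ is inner, and is implemented by a unique $H$ with $\cE(H)=0$. Hence $\Der=\Der_B+I$. An element of $\Der_B$ is a $B$-bimodule map, so it is fixed by $P$. By \eqref{eq:gauge}, $PI=0$. The sum is therefore orthogonal, and $I$ is closed. On $L^2(M^e)$, the map $\cE$ is left multiplication by the idempotent $\sum b_\alpha\otimes hb_\alpha^*$, whose trace is $\tau(h)$. Thus $\dim_{M^e}I=\dim_{M^e}\ker\cE=1-\tau(h)$.

Let $T$ be the limit matrix of $(X,U)$ along $\omega$. By Lemma \ref{lem:limit}, it is the sum of the projection onto $I$ and an operator supported on $\Der_B$. The second summand must be $PTP$. So
\[
\lim_\omega d_{X,U}=\Tr T=1-\tau(h)+\Tr(PTP)=1-\tau(h)+\lim_\omega g .
\]
Since $\omega$ is arbitrary, \eqref{eq:split} holds.

The projection $\Pi$ sends $f(X+rL,U+rL')\Omega$ to $f(X+rPL,U)\Omega$, and so maps $K_r$ into $\hat K_r$. By Lemma \ref{lem:reduce}, this gives the first inequality in \eqref{eq:sandwich}.

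For the second, take $v=1+H$ from Lemma \ref{lem:lift}. By \eqref{eq:conj} we can write
\[
v^{-1}(X+rL)v=X+[X,H]+crR,\qquad|R-c^{-1}L|=O(r).
\]
By \eqref{eq:gauge}, $P[X,H]=0$. Consider $W_r=vW_{R,v^{-1}\Omega}$, defined on the Fock space of $L$ alone. Since $c>1$, Lemma \ref{lem:subst} shows that $\|W_r-W_0\|=O(r)$, where $W_0$ is the contraction which multiplies vectors of degree $k$ by $c^{-k}$. For a polynomial $f$ with coefficients in $B$,
\[
W_r\,f\big(P(X+crL)\big)\Omega=v\,f\big(P(X+crR)\big)v^{-1}\Omega=v\,f\big(P(v^{-1}(X+rL)v)\big)v^{-1}\Omega .
\]
The last operator is a polynomial in $X+rL$ with coefficients in $vBv^{-1}\subset\cC_r$. Therefore $W_r\hat K_{cr}\subset K_r$. Let $\eta_j$ be the projection of $\xi_jP$ onto $\hat K_{cr}$. Then $\|\eta_j\|\leq1$ and $\xi_jP=cW_0(\xi_jP)$, so
\[
\dist(\xi_jP,K_r)\leq\|cW_0(\xi_jP)-cW_r\eta_j\|\leq c\dist(\xi_jP,\hat K_{cr})+O(r).
\]
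Squaring, summing and using Lemma \ref{lem:reduce} completes the proof of \eqref{eq:sandwich}.
\end{proof}

\subsection{The index formula.}

We return to the setting of \S\ref{sec:squares}. Let $X$ be equivariant for a square $A\subset B$ of index $\lambda$. By \eqref{eq:markov}, $X$ is balanced over $B$ with weight $(\lambda z)^{-1}$. The restriction of $\sum X_je_BX_j$ to $L^2(N)$ is $\sum X_je_AX_j$. So $X$, as a tuple in $N$, is balanced over $A$ with weight $z^{-1}$, and
\begin{equation}\label{eq:theta}
\Theta_B=\lambda z\sum_jX_je_BX_j,\qquad\Theta_B=\lambda\Theta_A\ \text{ on }L^2(N).
\end{equation}
The relative dimensions are related by an identity at each scale. For abelian groups, compare the discussion preceding \cite[Remark 4]{Shl}.

\begin{prop}\label{prop:relative}
$d_{X|B}(r)=\lambda^{-1}d_{X|A}(\lambda^{-1/2}r)$ for all $r>0$.
\end{prop}

\begin{proof}
Put $\ell=P_BL$ and $\ell'=\lambda^{-1/2}P_AL$. By \eqref{eq:P}, for $x\in M$,
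\begin{align*}
\ell_i^*x\ell_j&=\sum_{\alpha,\beta,k}E_B(w_i^*b_\alpha X_k)\,\tau(b_\alpha^*xb_\beta)\,E_B(X_kb_\beta^*w_j)\\
&=E_B\big(w_i^*E_B(x)\,\Theta_B(w_j)\big)=E_B\big(w_i^*E_B(x)X_j\big).
\end{align*}
The same formula holds for $P_AL$, with $E_A$ and the corresponding elements $w_i^A\in N$. By \eqref{eq:theta}, $w_i=\lambda^{-1}w_i^A$. Since $E_B=E_A$ on $N$, we conclude that
\begin{equation}\label{eq:cov}
\ell_i^*x\ell_j=\ell_i'^*x\ell_j'\in A\qquad(x\in N).
\end{equation}
Hence $F(\ell)\Omega\mapsto F(\ell')\Omega$ is a well-defined isometry, where $F$ ranges over polynomials with coefficients in $N$.

By \eqref{eq:theta} the range of $\Theta_B$ lies in $\sum_jzX_jB$. So for $b\in B$ there are relations $bX_i=\sum_jzX_jb_j'$ with $b_j'\in B$. The tuple $Z=X+r\ell$ satisfies the same relations, and therefore $\alg(B,Z)=\alg(A,Z)B$.

If $F,F'\in\alg(N,\ell)$, then by \eqref{eq:cov} the compression of $F'^*F$ to $\cF_0$ is an element $y\in N$. For $b\in B\ominus A$ we get $\langle Fb\Omega,F'\Omega\rangle=\tau(yb)=0$. Thus $\alg(A,Z)(B\ominus A)\Omega$ is orthogonal to $\alg(A,Z)\Omega$ and to $\ell_j\Omega$. It follows that
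\begin{align*}
\dist\big(\ell_j\Omega,\alg(B,X+r\ell)\Omega\big)&=\dist\big(\ell_j\Omega,\alg(A,X+r\ell)\Omega\big)\\
&=\dist\big(\ell_j'\Omega,\alg(A,X+r\ell')\Omega\big).
\end{align*}
Now square, sum over $j$, and apply Lemma \ref{lem:reduce} to $B$ and to $A$.
\end{proof}

\begin{thm}\label{thm:main}
Let $N\subset M$ be tracial von Neumann algebras with a square $A\subset B$ of index $\lambda$, and let $X$ be an equivariant tuple in $N$. Let $U_A$ and $U_B$ be any tuples generating $A$ and $B$. Then for $\delta\in\{\delta^\star,\underline{\delta}^\star,\delta^*\}$,
\[
\delta(X,U_B)-1=\lambda^{-1}\big(\delta(X,U_A)-1\big).
\]
\end{thm}

\begin{proof}
Proposition \ref{prop:relative} gives $\delta(X|B)=\lambda^{-1}\delta(X|A)$. Applying Proposition \ref{prop:chain} to $B$ and to $A$,
\[
\delta(X,U_B)-1=\delta(X|B)-\tau((\lambda z)^{-1})=\lambda^{-1}\big(\delta(X|A)-\tau(z^{-1})\big)=\lambda^{-1}\big(\delta(X,U_A)-1\big).\qedhere
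\]
\end{proof}

\section{Subfactors of arbitrary finite index.}

Let $N\subset M$ be II$_1$ factors with $[M:N]=\lambda<\infty$, generated by tuples $X$ and $Y$ respectively. We call $X$ and $Y$ \emph{compatible} if
\[
E_N(\alg(Y))=\alg(X)\subset\alg(Y)
\]
and $\alg(Y)$ contains a finite Pimsner--Popa basis of $M$ over $N$. We say that a tuple is of \emph{projection type} if all of its limit matrices are projections.

Fix an ultrafilter $\omega$ as in Lemma \ref{lem:limit}. We use subscripts $X$ and $Y$ to distinguish the objects of \S\ref{sec:fock} built from the two tuples. For $c>0$ let $T_X(c)$ be the limit matrix defined by the spaces $K_{cr}(X)$, $r\to\omega$. Let $q^+_X(c)$ be its support and $q^-_X(c)$ its spectral projection for the eigenvalue $1$, so that $q^-_X(c)\leq T_X(c)\leq q^+_X(c)$. Put $\cZ^\pm_X(c)=\{\zeta\in\cH_X:\zeta q^\pm_X(c)=0\}$. These spaces have the following descriptions.
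\begin{itemize}
\item[$(+)$] $\cZ^+_X(c)$ consists of the vectors in $\cH_X$ which are norm limits along $\omega$ of vectors $\eta_r\in K_{cr}(X)$.
\item[$(-)$] $\cZ^-_X(c)$ is the closure of the set of $\cH_X$-components of weak limits along $\omega$ of bounded families $\eta_r\in K_{cr}(X)$.
\end{itemize}
The first is immediate. For the second, projecting $\zeta\in\cH_X$ onto $K_{cr}(X)$ shows that $\zeta(1-T_X(c))$ is such a component. Conversely, if $\zeta T_X(c)=\zeta$, these projections tend to zero in norm, so $\zeta$ is orthogonal to every such component.

A derivation $D$ from $\alg(X)$ to a Hilbert $N$-bimodule is of \emph{class $(\pm,c)$} if $D(X_j)=\phi(\xi_j)$ for a bounded bimodule map $\phi$ on $\cH_X$ which vanishes on $\cZ^\pm_X(c)$. This property is preserved by composition with bounded bimodule maps. In the next lemma no inclusion between $N$ and $M$ is assumed.

\begin{lem}\label{lem:functor}
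Let $X$ and $Y$ generate II$_1$ factors $N$ and $M$. Let $\rho:M\to M_k(N)$ be a normal $*$-homomorphism with $\rho(\alg(Y))\subset M_k(\alg(X))$, and put $p=\rho(1)$. There is $C>0$, independent of $\omega$ and $c$, with the following property. If $D$ is a derivation of $\alg(X)$ of class $(\pm,c)$, then $y\mapsto pD(\rho(y))p$ is a derivation of $\alg(Y)$ of class $(\pm,Cc)$. Any larger constant $C$ has the same property.
\end{lem}

\begin{proof}
Rescaling $\omega$, we may take $c=1$. Choose matrices of polynomials with $G_0(X)=p$ and $G_j(X)=\rho(Y_j)$. Let $\tilde p$ be the Riesz idempotent of $G_0(X+rL)$ for the part of the spectrum near $1$. It is a perturbation of $p$ with entries in the norm closure of $\alg(X+rL)$. Put
\[
v=\tilde pp+(1-\tilde p)(1-p)=1+H .
\]
Then $v$ is a perturbation of $1$ and $vpv^{-1}=\tilde p$. Moreover $pHp=p(\tilde p-p)p=-p(\tilde p-p)^2p$, so $|pHp|=O(r^2)$.

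Let $\Lambda_j$ be the coefficient of $r$ in $pG_j(X+rL)p$, and set $R_j=pv^{-1}G_j(X+rL)vp-\rho(Y_j)$. Since $p[\rho(Y_j),H]p=[\rho(Y_j),pHp]$, formula \eqref{eq:conj} gives, entrywise,
\[
|R_j-r\Lambda_j|=O(r^2).
\]
Regard $pM_k(\cF_X)$ as a left $M$-module through $\rho$. The entries of $\rho$ are bounded for the $L^2$ norms, because $\rho$ scales the trace. So the same estimate holds for the norm $|\cdot|$ of this $M$-module. Likewise $|p\Omega|<\infty$ and $|pv^{-1}\Omega-p\Omega|=O(r)$, where $\Omega$ now stands for the diagonal matrix of vacuum vectors.

Take any $C>|\Lambda|$. By Lemma \ref{lem:subst}, the operators
\[
W_r=v\,W_{R/(Cr),\,pv^{-1}\Omega}:\cF_Y\to M_k(\cF_X)
\]
converge in norm to $W_0=W_{\Lambda/C,\,p\Omega}$. For a polynomial $f$,
\[
W_r\,f(Y+CrL)\Omega=v\,f(\rho(Y)+R)\,pv^{-1}\Omega=f\big(\tilde p\,G(X+rL)\,\tilde p\big)\,\tilde p\,\Omega .
\]
Hence $W_r$ maps $K_{Cr}(Y)$ into $M_k(K_r(X))$. The limit $W_0$ preserves degrees. The restriction $\theta$ of $CW_0$ to $\cH_Y$ is a bounded $M$-bimodule map, with $\theta(\xi_j)=p\,\partial G_j\,p$. From the descriptions $(+)$ and $(-)$ we obtain
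\[
\theta(\cZ^\pm_Y(C))\subset M_k(\cZ^\pm_X(1)).
\]
If $D$ is given by $\phi$, then $pD(\rho(Y_j))p=\phi(\theta(\xi_j))$, with $\phi$ applied entrywise. This proves the lemma.
\end{proof}

\begin{thm}\label{thm:general}
Let $N\subset M$ be a finite index inclusion of II$_1$ factors, with compatible generating tuples $X$ and $Y$. If at least one of them is of projection type, then for $\delta\in\{\delta^\star,\underline{\delta}^\star,\delta^*\}$,
\[
\delta(Y)-1=[M:N]^{-1}\big(\delta(X)-1\big).
\]
\end{thm}

\begin{proof}
We use the restriction and induction maps of Shapiro's lemma; compare \cite{Thom,GG}. Let $m_1,\dots,m_k\in\alg(Y)$ be a Pimsner--Popa basis, and let $\rho:M\to M_k(N)$ be the homomorphism with entries $\rho_{ij}(y)=E_N(m_i^*ym_j)$. It satisfies
\begin{equation}\label{eq:rho}
\sum_im_i\rho_{ij}(y)=ym_j,\qquad\sum_j\rho_{ij}(y)m_j^*=m_i^*y .
\end{equation}
Put $\cN=N\bar\otimes M^{op}$, a subfactor of $M^e$ of index $\lambda$, and let $e_\cN:L^2(M^e)\to L^2(\cN)$ be the projection. For derivations $D:\alg(Y)\to L^2(M^e)$ and $D':\alg(X)\to L^2(\cN)$ define
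\[
(\res D)(x)=e_\cN D(x),\qquad(\ind D')(y)=\sum_{i,j}m_iD'(\rho_{ij}(y))m_j^* .
\]
These are bounded right $\cN$-module maps between the two spaces of derivations, and they preserve inner derivations; for $\ind$ this follows from \eqref{eq:rho}.

Apply $D$ to the second identity in \eqref{eq:rho}, then apply $m_ie_\cN$ and sum over $i$. This gives
\[
\ind\res D=D+\Big[\sum_im_i\,e_\cN D(m_i^*),\ \cdot\ \Big].
\]
Similarly, apply $D'$ to $\sum_iE_N(m_i)\rho_{ij}(x)=xE_N(m_j)$, where $x\in\alg(X)$, multiply by $m_j^*$ on the right and sum over $j$. This gives
\[
\res\ind D'=D'-\Big[\sum_jD'(E_N(m_j))m_j^*,\ \cdot\ \Big].
\]
So $\res$ and $\ind$ are mutually inverse modulo the closures of the inner derivations. Since $N$ and $M$ are diffuse, the bimodules have no nonzero central vectors. These closures therefore have $\cN$-dimension $1$ for $X$ and $\lambda$ for $Y$.

Let $n$ be the length of $X$. The derivations $\alg(X)\to L^2(\cN)$ of class $(\pm,c)$ lie in $q^\pm_X(c)L^2(\cN)^n$. By Lemma \ref{lem:limit} they include all columns in $q_X^\pm(c)\cN^n$. Their closure thus has $\cN$-dimension $\Tr q^\pm_X(c)$, and by the same lemma it contains the inner derivations. Likewise, the closure of the derivations $\alg(Y)\to L^2(M^e)$ of class $(\pm,c)$ has $\cN$-dimension $\lambda\Tr q^\pm_Y(c)$ and contains the inner derivations.

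For a suitable $C$, both $\res$ and $\ind$ take class $(\pm,c)$ to class $(\pm,Cc)$. For $\res$, use Lemma \ref{lem:functor} for the inclusion $N\to M$, with the roles of $X$ and $Y$ exchanged. For $\ind$, use it for $\rho$, and note that $(\eta_{ij})\mapsto\sum m_i\eta_{ij}m_j^*$ is an $M$-bimodule map by \eqref{eq:rho}. Comparing dimensions modulo inner derivations, we find
\[
\Tr q^\pm_X(c/C)-1\ \leq\ \lambda\big(\Tr q^\pm_Y(c)-1\big)\ \leq\ \Tr q^\pm_X(Cc)-1 .
\]

Suppose $X$ is of projection type, so that $q_X^\pm(c)=T_X(c)$. Use the left inequality with the sign $-$ and the right one with the sign $+$. Since $q_Y^-(1)\leq T_Y(1)\leq q_Y^+(1)$ and $\omega$ is arbitrary,
\[
d_X(r/C)-1-o(1)\ \leq\ \lambda\,(d_Y(r)-1)\ \leq\ d_X(Cr)-1+o(1).
\]
Passing to $\delta$ gives the formula. If $Y$ is of projection type, the same argument places $d_X(r)-1$ between $\lambda(d_Y(r/C)-1)$ and $\lambda(d_Y(Cr)-1)$, up to $o(1)$.
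\end{proof}

\section{Some Applications.}

\begin{cor}\label{cor:group}
Let $\sigma$ be a trace-preserving action of a finite group $G$ on a tracial von Neumann algebra $N$, and let $X$ be a tuple in $N$ satisfying \eqref{eq:orth}. Then for every $s>0$,
\[
\delta\big(sX\cup(u_g)_{g\in G}\big)-1=|G|^{-1}\big(\delta(X)-1\big).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $sX$, with $A=\mathbb{C}$ and $U_A$ empty. Since $d_{sX}(r)=d_X(r/s)$, we have $\delta(sX)=\delta(X)$.
\end{proof}

Condition \eqref{eq:orth} holds for the union of the $G$-orbits of any finite set. It also holds for any tuple of eigenvectors, since $G$ rotates their real and imaginary parts. In particular it covers the generators in \eqref{eq:old}.

In the same way, the square $\mathbb{C}\subset1\otimes M_k(\mathbb{C})$ for $N\subset N\otimes M_k(\mathbb{C})$ gives
\[
\delta\big(X\otimes1,(1\otimes e_{ij})_{i,j}\big)-1=k^{-2}(\delta(X)-1)
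\]
for every tuple $X$. This is the non-microstates counterpart of \cite[Lemma 3.1]{Jung}.

\begin{cor}\label{cor:depth}
Let $N\subset M$ be a finite index inclusion of II$_1$ factors of finite depth, with $N$ finitely generated. For any finite sets $F_0\subset N$ and $F_1\subset M$ there are generating tuples $S_0$ of $N$ and $S_1$ of $M$, with $F_0\subset\operatorname{span}S_0$ and $F_1\subset\alg(S_1)$, such that
\[
\delta(S_1)-1=[M:N]^{-1}\big(\delta(S_0)-1\big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:depth} there is an equivariant tuple $X$ whose span contains $F_0$, a generating set of $N$, and the elements $E_N(m_\alpha^*y)$, $y\in F_1$. Take $S_0=(X,U_A)$ and $S_1=(X,U_B)$ in Theorem \ref{thm:main}.
\end{proof}

\begin{cor}
Let $N\subset M$ be II$_1$ factors of any finite index $\lambda$, with compatible generating tuples $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_l)$.
\begin{enumerate}
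\item $\delta^\star(X)=1$ if and only if $\delta^\star(Y)=1$.
\item If $\chi^*(Y)>-\infty$, then $\delta(X)=1+\lambda(l-1)$.
\item If $\chi^*(X)>-\infty$, then $\delta(Y)=1+\lambda^{-1}(n-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Every limit matrix dominates the projection onto the closure of the inner derivations, which has trace $1$. If $\delta^\star=1$ the two must be equal, so the tuple is of projection type. If $\chi^*(X)>-\infty$, the decreasing function $t\mapsto\Phi^*(X+\sqrt tS)$ is integrable near $0$ \cite{V5}. Hence $d_X(r)\to n$, and every limit matrix of $X$ is the identity. The same holds for $Y$. In each case Theorem \ref{thm:general} applies.
\end{proof}

\begin{rem}
Some invariance assumption on $X$ is needed in Corollary \ref{cor:group}, even for generating sets, if one grants the recently announced solution of the generator problem \cite{OAI}. Let $N$ be generated by two free semicircular $n$-tuples $S,S'$, and let the symmetry $u\in N\rtimes\mathbb{Z}/2\mathbb{Z}$ exchange them. Then $S$ and $u$ are free and generate the crossed product. By \cite{OAI}, $N$ is generated by two self-adjoint elements $a,b$. The tuple $X=(S,a,b)$ has $\delta^*(X)\leq n+2$. On the other hand,
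\[
\delta^*(X,u)\geq\delta_0(X,u)\geq\delta_0(S,u)=n+\tfrac12 .
\]
Here we used $\delta_0\leq\delta^*$ \cite{BCG}, the fact that $\delta_0$ does not decrease when elements of the generated von Neumann algebra are added, and its additivity for free self-adjoint variables \cite{V3,Vstr}. For $n\geq3$ the right side exceeds $1+\frac12(\delta^*(X)-1)$. Nothing else in this paper depends on \cite{OAI}.
\end{rem}

\end{document}
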